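\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pk}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\GZ}{\mathcal{GZ}}
\newcommand{\J}{\mathcal J}
\newcommand{\Ok}{\mathcal O}
\newcommand{\w}{\wedge}
\newcommand{\bprod}{\mu_1\bullet\cdots\bullet\mu_r}
\DeclareMathOperator{\mult}{mult}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{preex}[thm]{Example}
\newenvironment{ex}{\begin{preex}}{\qed\end{preex}}
\numberwithin{equation}{section}

\title[The nonproper intersection product of generalized cycles]
{A direct approach to the nonproper intersection product of generalized cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

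\begin{document}

\begin{abstract}
Andersson, Eriksson, Samuelsson Kalm, Wulcan, and Yger constructed a product of
generalized cycles on $\Pk^n$ that obeys B\'ezout's theorem and whose
multiplicities are the local intersection numbers. We give a short self-contained
proof of their theorem. The comparison of the join with the Cartesian product,
originally made by means of normal bundles, Segre forms, and van~Gastel's formulas,
is reduced to an elementary integral in one variable. We also show that the
statement about effective classes requires more than weak positivity.
\end{abstract}

\maketitle

\section{Introduction}

Consider cycles $\mu_1,\ldots,\mu_r$, $r\ge2$, of pure dimensions in $\Pk^n$, and put
\begin{equation}\label{rho}
V=|\mu_1|\cap\cdots\cap|\mu_r|,\qquad \rho=\sum_{j=1}^r\dim\mu_j-(r-1)n.
\end{equation}
The intersection is \emph{proper} if $V$ is empty or has dimension $\rho$, and it is
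then described by the classical cycle $\mu_1\cdot_{\Pk^n}\cdots\,\cdot_{\Pk^n}\mu_r$.
For larger $V$ there are several substitutes. The Chow class of Fulton and
MacPherson, \cite{Fult}, and the cycle of St\"uckrad and Vogel, \cite{SV}, are global
objects, linked by van~Gastel's formulas, \cite{gast}. Tworzewski's \emph{local
intersection numbers} $\epsilon_\ell(\mu_1,\ldots,\mu_r,x)$, \cite{Twor}, depend only
on the germs of the cycles at $x$.

Andersson, Eriksson, Samuelsson Kalm, Wulcan, and Yger brought the two points of
view together. In \cite{aeswy1} they enlarged the group of cycles to a group
$\B(\Pk^n)$ of classes of \emph{generalized cycles}, where supports, degrees, and
multiplicities still make sense. In \cite{aeswy2} they defined a product $\bprod$ on
this group, which was later carried over to projective manifolds in \cite{asw}. The
purpose of this note is to give a simple proof of their main result,
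\cite[Theorem~1.1]{aeswy2}. All the notions in it are recalled below.

\begin{thm}\label{main}
The $\bullet$-product is a well-defined $\Z$-multilinear mapping
$\B(\Pk^n)^r\to\B(\Pk^n)$. With $V$ and $\rho$ as in \eqref{rho}, the following holds.
\begin{enumerate}
\item[(i)] The product is commutative, and its Zariski support is contained in $V$.
\item[(ii)] For each $x\in\Pk^n$ and $\ell\ge0$, its component of dimension $\ell$ satisfies
\[
\mult_x(\bprod)_\ell=\epsilon_\ell(\mu_1,\ldots,\mu_r,x).
\]
\item[(iii)] For pure-dimensional $\mu_j$ with $\rho\ge0$ we have
$\deg(\bprod)=\prod_j\deg\mu_j$.
\item[(iv)] For effective $\mu_j$ the product is effective, and
$\deg(\bprod)\le\prod_j\deg\mu_j$.
\item[(v)] For properly intersecting cycles the product equals
$\mu_1\cdot_{\Pk^n}\cdots\,\cdot_{\Pk^n}\mu_r$.
\end{enumerate}
\end{thm}

Part (iv) needs a comment. A class is \emph{effective} if it contains a positive
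current, and there are three standard notions of positivity. We prove (iv) both for
strongly positive and for semipositive currents; the latter are the ones called
positive in \cite{HK}. The definition in \cite{aeswy2} refers to \cite{Dem}, where
the unqualified word means \emph{weakly} positive, and the proof in \cite{aeswy2}
uses that the join of positive currents is positive. For weak positivity we prove
(iv) whenever the join is weakly positive, for instance when all factors but one are
strongly positive. Some such hypothesis is necessary: without it both assertions in
(iv) are false, see Section~\ref{examples}. This affects neither ordinary cycles nor
the other parts of the theorem.

\smallskip
The main difficulty is (ii), since the product is defined on the join of the $\mu_j$
and the numbers $\epsilon_\ell$ on their Cartesian product. In \cite{aeswy2} it is
deduced from a global identity between two Gysin-type mappings,
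\cite[Proposition~7.1]{aeswy2}. That route goes through splittings of normal bundles,
the Segre forms of nonreduced regular embeddings, and a version of van~Gastel's
formulas for generalized cycles. (It also yields \cite[Theorem~1.2]{aeswy2}, which is
not treated here.) We need none of these tools. In suitable local coordinates the
join is the Cartesian product times $\C^{r-1}$, and we integrate out the extra
variables, see Lemma~\ref{dummy}. The same lemma gives (v). Beyond basic facts about
currents, the proof uses only Hironaka's theorem, the Poincar\'e--Lelong formula, and
the support theorem for closed currents of order zero.

The closest earlier argument is a remark in the proof of \cite[Theorem~1.1]{aeswy2},
which says, without details, that (ii) can also be obtained in an affine chart from
\cite[Sections~9 and~10]{aswy}. The idea to work locally comes from there, and
Lemma~\ref{dummy} should be compared with the invariance property of Segre numbers in
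\cite[Section~9]{aswy}, which concerns analytic spaces rather than generalized cycles.
Lemma~\ref{basic} and Proposition~\ref{mass} are known from
\cite{aswy,aeswy1,aeswy2}. We include short proofs, so that only definitions are
taken from these papers.

\smallskip
Section~\ref{prel} sets up the currents that we use, and Section~\ref{local} contains
the local computation. The product is defined, and Theorem~\ref{main} proved, in
Section~\ref{product}. The examples in Section~\ref{examples} are not used in the proof.

\section{Preliminaries}\label{prel}

In this section $X$ is a complex manifold. Mappings are holomorphic, a current of
bidimension $(k,k)$ is said to have dimension $k$, and cycles are identified with
their currents of integration. We let $d^c=(\partial-\bar\partial)/4\pi i$. The
support theorem, \cite[Ch.~III, Corollaries~2.11 and~2.14]{Dem}, gives the
\emph{dimension principle}: a closed current of order zero and dimension $k$,
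supported on an analytic set of dimension at most $k$, is a linear combination of the
$k$-dimensional components of that set.

\subsection{Generalized cycles}\label{gz}
Following \cite{aeswy1}, let $\GZ(X)$ be the group of locally finite integer
combinations of currents $\tau_*\alpha$, where $\tau\colon W\to X$ is a proper mapping
from a connected manifold and $\alpha$ is a product of components of Chern forms of
Hermitian bundles on $W$. These currents are closed and have order zero. A
\emph{$B$-form} is a form $\hat c(E)-\hat c(S)\w\hat c(Q)$, where $\hat c$ is the total
Chern form and $0\to S\to E\to Q\to0$ is an exact sequence of bundles with arbitrary
Hermitian metrics. It is an exact form. The group $\B(X)$ is $\GZ(X)$ modulo locally
finite combinations of currents $\tau_*(\beta\w\alpha)$, where $\beta$ is a component
of a $B$-form. Taking $Q=0$ we see that the difference of two first Chern forms of a
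line bundle is such a $\beta$.

The \emph{Zariski support} $|\mu|$ of a class $\mu$ is the smallest analytic set
outside which some representative vanishes. On a projective space with Fubini--Study
form $\omega$, the \emph{degree} of a class of dimension $k$ is
$\deg\mu=\int\omega^k\w\mu$. It is extended additively to all classes.

For tensor products of currents we have
\[
\tau_*\alpha\times\tau'_*\alpha'=(\tau\times\tau')_*(\alpha\times\alpha').
\]
If $p\colon P\to X$ is a locally trivial fiber bundle, this formula, applied in local
trivializations, shows that $p^*\tau_*\alpha$ is the direct image of the pullback of
$\alpha$ to the manifold $W\times_XP$. Chern forms and $B$-forms are stable under
pullback. Hence the operations $\times$ and $p^*$, as well as proper direct images and
restrictions to open sets, are defined on both $\GZ$ and $\B$.

\subsection{Positivity}\label{pos}
A $(k,k)$-form is \emph{semipositive} if at each point it is a sum of terms
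$i^{k^2}\xi\w\bar\xi$, where $\xi$ is a $(k,0)$-form. It is \emph{strongly positive} if
the $\xi$ can be chosen as products of $(1,0)$-forms, and \emph{weakly positive} if it
is nonnegative on all complex $k$-planes. A current is positive in one of these senses
if it is locally a weak limit of such forms, or equivalently, if it is nonnegative on
test forms in the dual cone; see \cite{HK} and \cite[Ch.~III.1]{Dem}. For currents of
mixed dimension the condition is imposed on each component.

The three cones of forms are stable under pullback and are permuted by duality. Thus
each kind of positivity of currents is preserved by proper direct images, pullbacks
under submersions, multiplication by positive $(1,1)$-forms, and weak limits. It is
also clear from the definitions that $\mu\times\mu'$ is strongly positive, or
semipositive, if both factors are. It is weakly positive if one factor is weakly and
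the other strongly positive.

\subsection{The currents $M_k^\sigma\w\mu$}\label{currents}
Let $\sigma=(\sigma_1,\ldots,\sigma_m)$ be holomorphic sections of a line bundle
$L\to X$. Let $\J$ be the ideal sheaf that they generate and $Z$ its zero set. In a
local frame for $L$ the $\sigma_j$ are functions, and we write
$|\sigma|^2=\sum|\sigma_j|^2$. For $\mu\in\GZ(X)$ and $k\ge0$ one defines
\begin{equation}\label{Mdef}
M_k^\sigma\w\mu=\mathbf 1_Z\lim_{\delta\to0^+}\big(dd^c\log(|\sigma|^2+\delta)\big)^k\w\mu .
\end{equation}
This is the current denoted by $M_k^{L,\sigma}\w\mu$ in \cite{aeswy2}. For $k<0$ we let it be $0$.

Suppose that $\mu=\tau_*\alpha$ and $\tau^*\sigma\not\equiv0$. A modification of $W$
does not change $\mu$, so by Hironaka's theorem we may assume that $\tau^*\sigma$
generates the ideal of a divisor $D$ with normal crossings. Locally
$\tau^*\sigma=f\sigma'$, where $f$ defines $D$ and the tuple $\sigma'$ has no zeros.
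The form
\[
\theta=dd^c\log|\sigma'|^2
\]
is globally defined, and it is a first Chern form of $\tau^*L\otimes\Ok(-D)$. For the
next lemma, cf.\ \cite[Section~4]{aswy} and \cite[Sections~5 and~9]{aeswy1}.

\begin{lma}\label{basic}
(a) The current \eqref{Mdef} exists and is independent of the frame, and
\begin{equation}\label{reg}
M_k^\sigma\w\mu=\lim_{\delta\to0^+}M^\sigma_{k,\delta}\w\mu,\qquad
M^\sigma_{k,\delta}:=\frac{\delta\,(dd^c|\sigma|^2)^k}{(|\sigma|^2+\delta)^{k+1}}.
\end{equation}
Let $\mu=\tau_*\alpha$. If $\tau^*\sigma\equiv0$, then $M_k^\sigma\w\mu$ is $\mu$ for
$k=0$ and $0$ for $k\ge1$. Otherwise
\begin{equation}\label{res}
M_0^\sigma\w\mu=0,\qquad M_k^\sigma\w\mu=\tau_*\big([D]\w\theta^{k-1}\w\alpha\big),\quad k\ge1.
\end{equation}

\noindent (b) If $\iota\colon Y\hookrightarrow X$ is a closed submanifold that contains
$Z$, possibly $Y=X$, then $M_k^\sigma\w\mu=\iota_*\nu$ for a unique $\nu\in\GZ(Y)$. The
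class of $\nu$ in $\B(Y)$ is determined by $L$, $\J$, and the class of $\mu$.
\end{lma}

\begin{proof}
(a) By linearity we may assume that $\mu=\tau_*\alpha$ and compute on $W$. The case
$\tau^*\sigma\equiv0$ is immediate. Otherwise put $u=\log|\tau^*\sigma|^2$ and
$\chi=e^u/(e^u+\delta)$. As $\delta\to0$, $\chi\to1$ boundedly outside $D$. Since
$\tau^*M^\sigma_{0,\delta}=1-\chi$, this settles the case $k=0$. Outside $D$ we have
$dd^cu=\theta$ and $d\chi=\chi(1-\chi)\,du$, so for $k\ge1$,
\begin{align*}
\tau^*\big(dd^c\log(|\sigma|^2+\delta)\big)^k&=(\chi\theta+d\chi\w d^cu)^k
=d(\chi^kd^cu)\w\theta^{k-1},\\
\tau^*M^\sigma_{k,\delta}&=(1-\chi)\chi^k(\theta+du\w d^cu)^k
=d(\chi^kd^cu)\w\theta^{k-1}-\chi^{k+1}\theta^k.
\end{align*}
The outer members agree also across $D$, because $\chi\,d^cu=d^c\log(e^u+\delta)$ is
smooth. As $d^cu$ is locally integrable, dominated convergence and the
Poincar\'e--Lelong formula give
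\[
d(\chi^kd^cu)\to dd^cu=[D]+\theta.
\]
Hence the two lines tend to $[D]\w\theta^{k-1}+\theta^k$ and $[D]\w\theta^{k-1}$,
respectively. Since $\tau^{-1}Z$ is the support of $D$, the factor $\mathbf 1_Z$ in
\eqref{Mdef} removes the term $\theta^k$. Thus both \eqref{Mdef} and \eqref{reg} lead
to \eqref{res}, which does not involve the frame.

(b) The current $[D]$ is an integer combination of direct images of $1$ from the
normalizations of the components of $D$. These are manifolds, and they are mapped into
$Y$, as is $W$ when $\tau^*\sigma\equiv0$. So (a) provides $\nu\in\GZ(Y)$, and it is
unique since $\iota_*$ is injective on currents. If $\alpha$ is replaced by
$\beta\w\alpha$, with $\beta$ a component of a $B$-form, the same formulas show that
$\nu$ is $0$ in $\B(Y)$. Finally, other sections of $L$ that generate $\J$ give the same
$D$ and another Chern form $\tilde\theta$ of the same line bundle. Since
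$\theta^{k-1}-\tilde\theta^{k-1}$ is divisible by $\theta-\tilde\theta$, the class of
$\nu$ is unchanged.
\end{proof}

Several properties can be read off from \eqref{reg}. The current $M_k^\sigma\w\mu$
vanishes on any open set where $\mu$ does. It is positive, in any of the three senses,
if $\mu$ is. Since $dd^c|\sigma|^2$ has rank at most $m$,
\begin{equation}\label{vanish}
M_k^\sigma\w\mu=0,\qquad k>m.
\end{equation}
Moreover, if $\mu'$ and $F_*\mu'$ are generalized cycles, where $F$ is proper on the
support of $\mu'$, then
\begin{equation}\label{proj}
M_k^\sigma\w F_*\mu'=F_*\big(M_k^{F^*\sigma}\w\mu'\big).
\end{equation}

\subsection{Multiplicities}\label{multi}
Let $\mu\in\GZ(X)$ have dimension $k$, and let $\xi$ be a tuple of functions that
generates the maximal ideal at $x$. The \emph{multiplicity} of $\mu$ at $x$ is defined by
the equality $M_k^\xi\w\mu=\mult_x\mu\cdot[x]$ near $x$. By Stokes' theorem, equivalent
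generalized cycles on a point are equal. Lemma~\ref{basic}~(b) with $Y=\{x\}$ therefore
shows that $\mult_x\mu$ does not depend on $\xi$, and that it is determined by the class
of $\mu$ in any neighborhood of $x$. By \eqref{proj},
$\mult_{\iota(x)}\iota_*\mu=\mult_x\mu$ for every closed embedding $\iota$ of manifolds.

\section{Local intersection numbers}\label{local}

Let $\mu_1,\ldots,\mu_r\in\GZ(\Pk^n)$ have pure dimensions, and put $e=\sum\dim\mu_j$.
Choose an affine chart $\C^n$ that contains $x$. In $(\C^n)^r$, with coordinates
$z^1,\ldots,z^r$, the ideal of the diagonal is generated by
\begin{equation}\label{diag}
\sigma=(z^2-z^1,\ldots,z^r-z^1).
\end{equation}
The local intersection numbers are defined in \cite[Section~3]{aeswy2} as
\begin{equation}\label{eps}
\epsilon_\ell(\mu_1,\ldots,\mu_r,x)=\mult_{(x,\ldots,x)}M^\sigma_{e-\ell}\w(\mu_1\times\cdots\times\mu_r),
\end{equation}
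and by multilinearity for factors of mixed dimensions. The following lemma is the key
step of the proof.

\begin{lma}\label{dummy}
Let $\sigma$ be any tuple of holomorphic functions on a manifold $X$, and let
$\mu\in\GZ(X)$. Let $t$ be the coordinates on $\C^s$ and let
$\iota\colon X\to X\times\C^s$ be the embedding $x\mapsto(x,0)$. Then
\[
M^{(\sigma,t)}_{k+s}\w(\mu\times1)=\iota_*\big(M_k^\sigma\w\mu\big),\qquad k\in\Z.
\]
\end{lma}

\begin{proof}
By induction we may assume that $s=1$. For $k<0$ both sides vanish, since $\mu\times1$
has no mass on $\{t=0\}$. Let $k\ge0$. By Lemma~\ref{basic}~(b) the left-hand side is of
the form $\iota_*\nu$. Let $q\colon X\times\C\to X$ be the projection, and let
$0\le\psi(t)\le1$ be a smooth function with compact support that is $1$ for $|t|\le1$.
By \eqref{reg},
\[
\nu=q_*(\psi\,\iota_*\nu)=\lim_{\delta\to0^+}q_*\big(\psi M^{(\sigma,t)}_{k+1,\delta}\big)\w\mu.
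\]
Only the term that contains $dd^c|t|^2$ contributes to the fiber integral. With
$a=|\sigma|^2+\delta$, therefore,
\[
q_*\big(\psi M^{(\sigma,t)}_{k+1,\delta}\big)
=\delta\,(dd^c|\sigma|^2)^k\int_\C\frac{(k+1)\,\psi\,dd^c|t|^2}{(a+|t|^2)^{k+2}}.
\]
Without $\psi$ the integral is $\int_0^\infty(k+1)(a+v)^{-k-2}\,dv=a^{-k-1}$, and $\psi$
changes it by at most $\int_1^\infty(k+1)v^{-k-2}\,dv=1$. So the fiber integral is
$M^\sigma_{k,\delta}+O(\delta)$, locally uniformly on $X$. As $\mu$ has order zero,
$\nu=M_k^\sigma\w\mu$.
\end{proof}

With $\sigma=0$, $\mu=1$, and $k=0$ we get
\begin{equation}\label{linear}
M_s^t\w1=[t=0].
\end{equation}
In particular, a submanifold has multiplicity $1$ at each of its points. From
\eqref{linear} we also obtain the case of King's formula, \cite{King}, that we need.

\begin{lma}\label{proper}
If $\mu_1,\ldots,\mu_r$ are irreducible varieties that intersect properly, then at a
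generic point $x$ of a component of $V$, $\epsilon_\rho(\mu_1,\ldots,\mu_r,x)$ is the
classical intersection multiplicity along that component.
\end{lma}

\begin{proof}
Let $\mu=\mu_1\times\cdots\times\mu_r$, let $\sigma$ be as in \eqref{diag}, and identify
$V$ with its image in the diagonal. Choose a tuple $\lambda$ of $\rho$ affine functions of
$z^1$ that restrict to coordinates on $V$ centered at $x$. The mapping
\[
F=(\lambda,\sigma)\colon(\C^n)^r\to\C^\rho\times\C^{e-\rho}_t
\]
has an isolated zero on $\mu$ at $x$. It thus makes a small neighborhood of $x$ in $\mu$
a branched covering of a ball, and the classical intersection multiplicity is the number
$b$ of sheets, see \cite[\S12]{Ch}. We restrict to this neighborhood, so that
$F_*\mu=b$. By the dimension principle $M^\sigma_{e-\rho}\w\mu=c\,[V]$ there, and
$c=\epsilon_\rho(\mu_1,\ldots,\mu_r,x)$ by \eqref{eps}. Since $F$ maps $V$
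biholomorphically onto $\{t=0\}$, \eqref{proj} and \eqref{linear} give
\[
c\,[t=0]=F_*\big(M^\sigma_{e-\rho}\w\mu\big)=M^t_{e-\rho}\w F_*\mu=b\,[t=0].\qedhere
\]
\end{proof}

\section{The $\bullet$-product on $\Pk^n$}\label{product}

Let $N=r(n+1)-1$, and write the points of $\Pk^N$ as $[x^1,\ldots,x^r]$ with
$x^j\in\C^{n+1}$. Let $P\subset\Pk^N\times(\Pk^n)^r$ be the closure of the graph of
\[
[x^1,\ldots,x^r]\mapsto([x^1],\ldots,[x^r]).
\]
The projection $\pi\colon P\to\Pk^N$ is the blow-up along the planes $\{x^j=0\}$. The
projection $p\colon P\to(\Pk^n)^r$ is a $\Pk^{r-1}$-bundle: its fiber over $r$ lines in
$\C^{n+1}$ is the projectivization of their direct sum. The \emph{join} of
$\mu_1,\ldots,\mu_r\in\GZ(\Pk^n)$ is
\[
T=\pi_*p^*(\mu_1\times\cdots\times\mu_r).
\]
By Section~\ref{gz} it is a generalized cycle, and its class depends only on the classes
of the $\mu_j$. Let $\Delta_J$ be the image of the linear embedding
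$\iota_J\colon\Pk^n\to\Pk^N$, $[x]\mapsto[x,\ldots,x]$. Its ideal is generated by the tuple
\[
\eta=(x^2-x^1,\ldots,x^r-x^1)
\]
of $m=(r-1)(n+1)$ sections of $\Ok(1)$.

\begin{df}[{\cite[Definition~6.6]{aeswy2}}]\label{def}
The product $\bprod$ is the class of the generalized cycle $\nu$ on $\Pk^n$ such that
$(\iota_J)_*\nu=\sum_kM_k^\eta\w T$.
\end{df}

By Lemma~\ref{basic}~(b) this is a well-defined multilinear operation on classes, and
$\eta$ may be replaced by any linear forms that generate the same ideal. If the $\mu_j$
have pure dimensions with sum $e$, then $T$ has dimension
\begin{equation}\label{dim}
d=e+r-1=m+\rho,
\end{equation}
and the component $\nu_\ell$ of dimension $\ell$ corresponds to $k=d-\ell$.

The next formula is \cite[Proposition~6.8]{aeswy2}; the first step of the proof follows
\cite[Proposition~6.5]{aeswy2}.

\begin{prop}\label{mass}
For pure-dimensional $\mu_j\in\GZ(\Pk^n)$,
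\[
\deg(\bprod)=\prod_j\deg\mu_j-R,\qquad
R=\int_{\Pk^N\setminus\Delta_J}(dd^c\log|\eta|^2)^d\w T.
\]
\end{prop}

\begin{proof}
First, $\deg T=\prod_j\deg\mu_j$. Indeed, both sides are multilinear functions of the
de~Rham classes of the $\mu_j$, so it suffices to consider linear subspaces, and their
join is a linear subspace.

As $(\iota_J)_*$ preserves degrees, it remains to see that
$\sum_k\deg(M_k^\eta\w T)=\deg T-R$. This can be checked for each term $\tau_*\alpha$ of
$T$ separately, and it is trivial if $\tau^*\eta\equiv0$. Otherwise $[D]$ is cohomologous
to $h-\theta$ on the compact manifold $W$, where $h=\tau^*\omega$. By \eqref{res} the sum
of the degrees is
\[
\sum_{k=1}^d\int_W(h-\theta)\w\theta^{k-1}\w h^{d-k}\w\alpha
=\int_Wh^d\w\alpha-\int_W\theta^d\w\alpha.
\]
Since $\theta=\tau^*dd^c\log|\eta|^2$ outside $D$, the last two integrals are the
contributions to $\deg T$ and $R$.
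\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We let $\mu_j$ also denote representatives of the classes, put
$\mu=\mu_1\times\cdots\times\mu_r$, and let $\nu$ be as in Definition~\ref{def}. Fix
$x\in\Pk^n$, say with $x_0\ne0$. Near $\iota_J(x)$ we use the coordinates
$(z,t)=(z^1,\ldots,z^r,t_2,\ldots,t_r)$ given by
\[
x^1=(1,z^1),\qquad x^j=(1+t_j)(1,z^j),\quad j=2,\ldots,r.
\]
There $\pi$ is invertible and $p\circ\pi^{-1}$ is the projection $(z,t)\mapsto z$, so that
\begin{equation}\label{split}
T=\mu\times1.
\end{equation}

(i) Choose each representative with support in $|\mu_j|$. If $x\notin V$, then $T$
vanishes near $\iota_J(x)$ by \eqref{split}, and so $\nu$ vanishes near $x$. Next, a
permutation of $x^1,\ldots,x^r$ is a linear automorphism of $\Pk^N$ that fixes $\Delta_J$
pointwise and takes $T$ to the join of the permuted factors. It pulls back $\eta$ to
linear forms that generate the same ideal. Commutativity thus follows from \eqref{proj}
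and Lemma~\ref{basic}~(b).

In the remaining parts we may assume, by multilinearity, that the $\mu_j$ have pure
dimensions.

(ii) In our coordinates $\eta$ has the entries $t_j$ and $z^j-z^1+t_jz^j$. They generate
the same ideal as $(\sigma,t)$, with $\sigma$ as in \eqref{diag}. By
Section~\ref{multi}, multiplicities are unchanged by embeddings and depend only on local
classes. Hence \eqref{split}, Lemma~\ref{basic}~(b), and Lemma~\ref{dummy} give
\begin{align*}
\mult_x\nu_\ell&=\mult_{\iota_J(x)}M^\eta_{d-\ell}\w T\\
&=\mult_{\iota_J(x)}M^{(\sigma,t)}_{e-\ell+r-1}\w(\mu\times1)
=\mult_{(x,\ldots,x)}M^\sigma_{e-\ell}\w\mu,
\end{align*}
and this is \eqref{eps}.

(iii) Outside $\Delta_J$ the form $dd^c\log|\eta|^2$ is the pullback of the
Fubini--Study form on $\Pk^{m-1}$, so its $m$th power vanishes. If $\rho\ge0$, then
$d\ge m$ by \eqref{dim}, and thus $R=0$ in Proposition~\ref{mass}.

(iv) Choose positive representatives. By Section~\ref{pos}, $T$ is strongly positive, or
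semipositive, if all the $\mu_j$ are, and it is weakly positive if one of them is weakly
and the others strongly positive. Assume now only that $T$ is positive in one of the three
senses. Then so is each $M_k^\eta\w T$ by \eqref{reg}. So is $\nu$, being the direct image
of their sum under $[x^1,\ldots,x^r]\mapsto[x^1]$, which is holomorphic near $\Delta_J$.
Moreover $R\ge0$, and Proposition~\ref{mass} gives the inequality.

(v) We may assume that the $\mu_j$ are irreducible and, by (i), that $V$ is nonempty. It
then has pure dimension $\rho$. For $\ell<\rho$ we have $d-\ell>m$, so $\nu_\ell=0$ by
\eqref{vanish}. By the dimension principle, $\nu_\ell=0$ for $\ell>\rho$, and $\nu_\rho$
is a linear combination of the components of $V$. The coefficient of a component is
$\mult_x\nu_\rho$ at a generic point $x$ of it. By (ii) and Lemma~\ref{proper} this is
the classical intersection multiplicity.
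\end{proof}

\section{Examples}\label{examples}

We finally show that neither assertion in Theorem~\ref{main}~(iv) holds for arbitrary
weakly positive factors. The starting point is that weakly positive forms can have a
negative product, \cite{HK}. Debarre, Ein, Lazarsfeld, and Voisin, \cite{DELV}, observed
that such forms represent algebraic classes on powers of an elliptic curve with complex
multiplication.

Let $C=\C/\Z[i]$ and $A=C^4$, with flat coordinates $z_1,\ldots,z_4$. Put
$\zeta_{ab}=dz_a\w dz_b$ and
\begin{align*}
\gamma_1&=\zeta_{13}\w\bar\zeta_{13}+\zeta_{24}\w\bar\zeta_{24}
+\zeta_{14}\w\bar\zeta_{14}+\zeta_{23}\w\bar\zeta_{23}
-\zeta_{12}\w\bar\zeta_{34}-\zeta_{34}\w\bar\zeta_{12},\\
\gamma_2&=(\zeta_{12}+\zeta_{34})\w(\bar\zeta_{12}+\bar\zeta_{34}).
\end{align*}
The form $\gamma_2$ is semipositive. The form $\gamma_1$ is weakly positive, since the
Pl\"ucker coordinates $p_{ab}$ of a $2$-plane satisfy
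\[
2|p_{12}p_{34}|=2|p_{13}p_{24}-p_{14}p_{23}|\le|p_{13}|^2+|p_{24}|^2+|p_{14}|^2+|p_{23}|^2.
\]
The real and imaginary parts of $i\,dz_a\w d\bar z_b$ are constant $(1,1)$-forms with
integer periods, and hence first Chern forms of Hermitian line bundles. The real forms
$\gamma_j$ are integer polynomials in them, so $\gamma_j\in\GZ(A)$. Only the last two
terms of $\gamma_1$ contribute to $\gamma_1\w\gamma_2$, and
\begin{equation}\label{neg}
\int_A\gamma_1\w\gamma_2=-2\Big(\int_Ci\,dz\w d\bar z\Big)^4=-32.
\end{equation}

\begin{ex}[The product is not effective]
Let $g\colon A\to\Pk^n$ be an embedding and let $\mu_j=g_*\gamma_j$. Near $\Delta_J$ the
join of $g(A)$ with itself is a manifold $J$ that projects to $A\times A$, and $T$ is
$[J]$ times the pullback of $\gamma_1\times\gamma_2$. By \eqref{reg} this smooth factor
commutes with $M_k^\eta$, and on $J\cap\Delta_J\simeq A$ it restricts to
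$\gamma_1\w\gamma_2$. Thus $\mu_1\bullet\mu_2$ is the class of
$g_*(\gamma_1\w\gamma_2\w\nu)$, where $\nu\in\GZ(A)$ and $g_*\nu$ represents
$g(A)\bullet g(A)$. For degree reasons only the component of $\nu$ of dimension $4$
matters. It is the constant $\epsilon_4(g(A),g(A),x)$, $x\in g(A)$, which is $1$ by
\eqref{linear} since the ideal of the diagonal in $A\times A$ is locally generated by four
coordinates. By \eqref{neg}, $\deg(\mu_1\bullet\mu_2)=-32$. So the product has no weakly
positive representative.
\end{ex}

\begin{ex}[The B\'ezout inequality fails]
Embed $C$ as a Weierstrass cubic in $\Pk^2$, and let $\widehat C\subset\C^3$ be its cone.
The subvariety of $\Pk^{11}$ with cone $\widehat C^4$ is the birational image of a
$\Pk^3$-bundle over $A$. Let $\mu_j$ be the direct image of the pullback of $\gamma_j$ to
this bundle. Then $\mu_1$ and $\mu_2$ are weakly positive generalized cycles of dimension
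$5$, and $d=11$.

The form $(dd^c\log|\eta|^2)^{11}$ is the pullback of the Fubini--Study probability
measure on $\Pk^{11}$ under $[x^1,x^2]\mapsto[x^2-x^1]$. By Fubini's theorem, $R$ is
therefore the mean value over $[v]\in\Pk^{11}$, where $v=(v_1,\ldots,v_4)\in(\C^3)^4$, of
the integral of $\gamma_1(z)\w\gamma_2(z')$ over
\[
\{(x^1,x^2)\in\widehat C^4\times\widehat C^4;\ x^2-x^1=v\}=\Gamma_1\times\cdots\times\Gamma_4.
\]
Here $z,z'\in A$ are the images of $x^1,x^2$. For generic $v$ we can identify $\Gamma_a$
with the curve of pairs $(z_a,z_a')$ of distinct points on $C$ that are collinear with
$[v_a]$. Over a generic $z_a$ there are two points $z_a',z_a''$, and $z_a+z_a'+z_a''=0$ in
$C$. Summing over the two sheets we get
\[
\int_{\Gamma_a}dz_a\w d\bar z_a'=\int_{\Gamma_a}dz_a'\w d\bar z_a=-\int_Cdz\w d\bar z.
\]
Since the $\Gamma_a$ are curves, a monomial in $\gamma_1(z)\w\gamma_2(z')$ vanishes on
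their product if an index $a$ is repeated among its holomorphic, or among its
antiholomorphic, differentials. This leaves the same two terms as in \eqref{neg}, and in
them each index occurs once with and once without a prime. Hence
$R=(-1)^4\cdot(-32)$, and by Proposition~\ref{mass},
$\deg(\mu_1\bullet\mu_2)=\deg\mu_1\cdot\deg\mu_2+32$.
\end{ex}

\end{document}
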